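\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wE}{\widehat{E}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}

\title{Smith theory modulo $4$ by a change of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mod $4$ congruences of Sikora and of Allday, Hanke and Puppe for fixed point sets of $S^1$- and $\Z/p$-actions on Poincar\'e duality spaces. For $\Z/p$ we take coefficients in a ring of formal series over $\Z/p^2$. This removes the exterior class of $H^*(B\Z/p;\Fp)$ from the Borel spectral sequence at the outset. Both groups, and both parities of the dimension, are then handled by one bilinear form.
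\end{abstract}


\maketitle

\section{Introduction and statement of results}

Let $k$ be a field. A connected, finite dimensional CW complex $X$ is called a {\em $k$-PD space of formal dimension $n$} if $H^*(X;k)$ has finite dimension, $H^n(X;k)\cong k$, and the cup product pairings
\[
  H^q(X;k)\times H^{n-q}(X;k)\longrightarrow H^n(X;k),\qquad q\in\Z,
\]
are perfect. Throughout, $p$ is an odd prime.

Bredon \cite{Br1} and Chang and Skjelbred \cite{CS} showed that this property is inherited by the fixed point components of actions of $S^1$ (for $k=\Q$) and of $\Z/p$ (for $k=\Fp$). Duality also determines, in many cases, the total Betti number of the fixed point set modulo $4$. The purpose of this note is to give a simpler proof of the two theorems to this effect in the paper \cite{AHP} of Allday, Hanke and Puppe.

\begin{thm}\label{th1}
Let $G=S^1$, and let the finite dimensional $G$-CW complex $X$ be a $\Q$-PD space of formal dimension $n$. Suppose that one of the following holds:
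\begin{itemize}
\item $n$ is even;
\item $n=2m+1$, the action has a fixed point, and $H^q(X;\Q)$ vanishes for all even $q$ with $0<q\le m$.
\end{itemize}
Then
\[
  \dim H^*(X^G;\Q)\equiv \dim H^*(X;\Q) \pmod 4 .
\]
\end{thm}

For $G=\Z/p$ the answer involves the action on cohomology. Write $I$ for the augmentation ideal of $\Fp[G]$.

\begin{thm}\label{th2}
Let $G=\Z/p$, and let the finite dimensional $G$-CW complex $X$ be an $\Fp$-PD space of formal dimension $n$. Suppose that no direct summand of $H^*(X;\Z_{(p)})$ is isomorphic to $\Z/p$. Then for every $q$ there is a splitting of $\Fp[G]$-modules
\[
  H^q(X;\Fp)=F^q\oplus T^q\oplus R^q
\]
with $F^q$ free, $T^q$ trivial and $R^q$ a sum of copies of $I$. Suppose moreover that one of the following holds:
\begin{itemize}
\item $n$ is even;
\item $n=2m+1$, the action has a fixed point, and in the range $0<q\le m$ we have $T^q=0$ for even $q$ and $R^q=0$ for odd $q$.
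\end{itemize}
Then
\[
  \dim H^*(X^G;\Fp)\equiv \dim T^*+\frac{\dim R^*}{p-1} \pmod 4 .
\]
\end{thm}

Theorem \ref{th1} is due to Sikora \cite{Si}, who also obtained Theorem \ref{th2} when $R^*=0$ and the integral cohomology has no $p$-torsion. The general case was proved in \cite{AHP}. Its main difficulty is the exterior class $s\in H^1(G;\Fp)$, which doubles the dimensions in the Borel spectral sequence. One would like to set $s=0$, but this need not commute with taking homology. In \cite{AHP} the difficulty is overcome by quoting results of Hanke \cite[Propositions 9 and 10]{Ha}, according to which every localized term of the spectral sequence is free over the exterior algebra on $s$ and the evaluation $s=0$ is legitimate. The splitting of $H^*(X;\Fp)$ is a further import, from the representation theory of $G$ over $\Z/p^2$ \cite[Proposition 6]{Ha}.

We use instead a coefficient ring $\Gamma$ for which $s$ never appears. It consists of the formal series $f(y)=\sum a_jy^j/j!$ over $\Z/p^2$, and a generator of $G$ acts by $f(y)\mapsto f(y+p)$. The ordinary spectral sequence with these coefficients behaves like that of a circle action. Nothing special has to be proved about its higher terms. The initial term, the limit and the splitting of $H^*(X;\Fp)$ all come from solving one linear recursion (Proposition \ref{split}). The congruences then follow from one rank count, valid for even and odd $n$ (Proposition \ref{parity}). We need neither the Bredon--Chang--Skjelbred theorem nor an Euler characteristic formula. The results we quote are the multiplicative Leray--Serre spectral sequence, the localization theorem and Tate duality for $\Z/p$.

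Several ingredients are taken from earlier work. Carrying duality through the spectral sequence is the method of \cite{Si} and \cite{AHP}, and the evaluation at $t=1$ comes from \cite{AP}. The form $\phi(a\cdot db)$ of Section \ref{alg} is used for odd $n$ in \cite[Proposition 2]{AHP}. That a vanishing Bockstein should yield freeness over the exterior algebra is Hanke's idea. In the absence of $p$-torsion, Sikora avoids $s$ by means of integral coefficients, and $\Gamma$ may be regarded as a substitute for $\Z$. The ring $\Gamma$ itself is the ring of Hurwitz series, familiar in differential algebra \cite{Ke}. What we add is its use as a twisted coefficient ring.

\section{Algebraic preliminaries}\label{alg}

In this section $k$ is a field of characteristic different from $2$. An {\em algebra} is a finite dimensional unital $k$-algebra, possibly zero, with a bigrading by $\N\times\Z/2$. We call the two degrees {\em height} and {\em parity}, write $|a|$ for the parity of $a$, and require $ab=(-1)^{|a||b|}ba$.

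\begin{defn}
An algebra $A$ is a {\em duality algebra of dimension $n$} if it has a linear form $\phi$, supported on the component of height $n$ and parity $n \bmod 2$, for which the pairing $(a,b)\mapsto\phi(ab)$ is nondegenerate.
\end{defn}

\begin{prop}\label{parity}
Let $(A_r,d_r)_{r\ge2}$ be algebras with $A_{r+1}=H(A_r,d_r)$, where each differential $d_r$ is a derivation that reverses parity and lowers height by $r-1$. Suppose that $A_2$ is a duality algebra of dimension $n$, and that
\begin{itemize}
\item[i.] $n$ is even, or
\item[ii.] $n=2m+1$, $A_\infty\ne0$, the part of $A_2$ of height $0$ is $k\cdot1$, and $A_2$ has no nonzero even elements of heights $1,\dots,m$.
\end{itemize}
Then $\dim A_\infty\equiv\dim A_2\pmod 4$.
\end{prop}

\begin{proof}
Assume inductively that $A=A_r$ is a duality algebra of dimension $n$, and put $d=d_r$. There is nothing above height $n$, so $\phi\circ d=0$. For homogeneous $a,b$ the Leibniz rule gives
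\begin{equation}\label{adj}
  \phi(a\cdot db)=-(-1)^{|a|}\phi(da\cdot b).
\end{equation}
Hence $\ker d=(\im d)^\perp$, and $\phi$ makes $A_{r+1}=\ker d/\im d$ a duality algebra of dimension $n$. The bilinear form $B(a,b)=\phi(a\cdot db)$ has the same rank as $d$, so
\[
  \dim A_r-\dim A_{r+1}=2\rank B .
\]
It remains to see that $\rank B$ is even. By \eqref{adj} and commutativity, $B(a,b)=-B(b,a)$ if $a$ and $b$ are both even, and $B(a,b)=B(b,a)$ for the other parities.

In case i, $B$ only pairs elements of opposite parity. Its matrix consists of two off-diagonal blocks that are transposes of each other, so the rank is even.

In case ii, $B$ only pairs elements of equal parity. The even block is skew symmetric and thus has even rank. We show that the odd block is zero. Suppose that $B(a,b)\neq0$ for odd bihomogeneous elements $a,b$. Then $db$ is nonzero and even. Its height is not $0$, since otherwise $1$ would be a boundary and $A_\infty$ would vanish. So its height exceeds $m$. It follows that $b$ has height $>m$ and $a$ has height $\le m$. But $B(b,a)\ne0$ as well, which gives the opposite inequalities.
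\end{proof}

\section{Proof of Theorem \ref{th1}}\label{circle}

We set up the notation for both groups. Let $(G,k)$ be $(S^1,\Q)$ or $(\Z/p,\Fp)$, and let $t$ be a generator of $H^2(BG;\Z)$. A hat indicates that $t$ has been inverted. For $G=\Z/p$ and a $G$-module $M$, the group $\wH^*(G;M)$ is therefore Tate cohomology.

Let $H^*_G(X;-)$ be the cohomology of the Borel construction $X_G$. The localization theorem (see \cite{AP}) says that, for a finite dimensional $G$-CW complex $X$, restriction is an isomorphism
\begin{equation}\label{loc}
  H^j_G(X;k)\cong\bigoplus_i H^i(X^G;k)\otimes H^{j-i}(BG;k)\qquad\text{for large } j .
\end{equation}
In particular, multiplication by $t$ is bijective in large degrees.

Let $L$ be a commutative ring on which $G$ acts by automorphisms (trivially, if $G=S^1$), and suppose that $H^q(X;L)=0$ for $q>n$. The fibration $X\to X_G\to BG$ has the multiplicative, $t$-linear Leray--Serre spectral sequence
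\[
  E_2^{i,q}=H^i(BG;H^q(X;L))\ \Longrightarrow\ H_G^{i+q}(X;L).
\]
For $G=\Z/p$ this is the spectral sequence of the double complex $C^*(G;C^*(X;L))$. Put
\[
  A_r=\wE_r/(t-1)\wE_r ,
\]
with height $q$ and parity $i+q$. Additively, $A_r$ is the sum of the parts of $\wE_r$ of total degrees $0$ and $1$. Since inverting $t$ is exact, $A_{r+1}=H(A_r,d_r)$. Since there are only finitely many rows,
\begin{equation}\label{lim}
  A_\infty\cong\operatorname{gr}\big(\wH^0_G(X;L)\oplus\wH^1_G(X;L)\big)
\end{equation}
for a finite filtration.

Now take $G=S^1$ and $L=\Q$. Then $A_2=H^*(X;\Q)$ is a duality algebra of dimension $n$. By \eqref{loc} and \eqref{lim}, $\dim A_\infty=\dim H^*(X^G;\Q)$, which is nonzero if there is a fixed point. Theorem \ref{th1} follows from Proposition \ref{parity}. \qed

\section{Proof of Theorem \ref{th2}}

Let $g$ generate $G=\Z/p$. Define $s\in H^1(G;\Fp)=\Hom(G,\Fp)$ by $s(g)=1$, and take for $t$ the integral Bockstein of $s$. Recall that $s^2=0$.

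Let $\Gamma$ be the ring of sequences $a=(a_0,a_1,\dots)$ in $\Z/p^2$, multiplied like the series $\sum a_jy^j/j!$:
\[
  (ab)_j=\sum_{i=0}^j\binom ji a_ib_{j-i}.
\]
The shift $(\partial a)_j=a_{j+1}$ is a derivation. As $p^2=0$, the map $1+p\partial$ is a ring automorphism whose $i$-th power is $1+ip\partial$. We let $g$ act on $\Gamma$ by this automorphism. Then $a\mapsto a_0 \bmod p$ is an equivariant ring homomorphism $\Gamma\to\Fp$.

More generally, for a module or complex $K$ over $\Z/p^2[G]$, let $K_\Gamma$ consist of all sequences $u=(u_0,u_1,\dots)$ in $K$, with $g$ acting by $u\mapsto g(u+p\partial u)$. Thus
\[
  C^*(X;\Gamma)=C^*(X;\Z/p^2)_\Gamma,\qquad H^q(X;\Gamma)=H^q(X;\Z/p^2)_\Gamma .
\]

\begin{prop}\label{split}
Let $K$ be a module, or a nonnegatively graded cochain complex, over $\Z/p^2[G]$, and put $\oK=K/pK$. Suppose that $0\to\oK\xrightarrow{p}K\to\oK\to0$ is exact, and that $t$ acts bijectively on $H^*(G;\oK)$ in large degrees (which is automatic for a module). Then $u\mapsto u_0\bmod p$ induces an injection
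\[
  \wH^*(G;K_\Gamma)\longrightarrow P:=\wH^*(G;\oK).
\]
If $U$ denotes its image, then $P=U\oplus sU$, and multiplication by $s$ is injective on $U$.
\end{prop}

\begin{proof}
Let $\beta\colon P\to P$ be the connecting homomorphism of the given exact sequence. The Leibniz rule for cochains gives $\beta s+s\beta=t$.

Consider also the exact sequence
\[
  0\to\oK^{\N}\xrightarrow{p}K_\Gamma\to\oK^{\N}\to0 ,
\]
on whose outer terms $G$ acts termwise. Cohomology commutes with products, and by the hypothesis on $t$ inverting $t$ changes nothing in large degrees. So $\wH^*(G;\oK^\N)=P^\N$, the product being taken in each degree.

We compute the connecting homomorphism $D\colon P^\N\to P^\N$ with inhomogeneous cochains. The action on the coefficients enters the coboundary of a cochain $c$ only through the term $h_1\cdot c(h_2,\dots)$, and $h\in G$ acts on $K_\Gamma$ as $h(1+p\,s(h)\partial)$. The coboundary for $K_\Gamma$ is therefore the termwise coboundary plus $p\,(s\cup\partial c)$. Hence $D=\beta+s\partial$, where $\beta$ and $s$ act termwise and so commute with $\partial$. It follows that
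\begin{equation}\label{cliff}
  Ds+sD=t,\qquad D^2=\beta^2+t\partial .
\end{equation}

The equation $D^2u=v$ is now the recursion
\[
  u_{j+1}=t^{-1}(v_j-\beta^2u_j),
\]
which has exactly one solution for each initial value $u_0$. This has two consequences. First, $D$ is surjective, so the long exact sequence identifies $\wH^*(G;K_\Gamma)$ with $Z=\ker D$. Second, $u\mapsto u_0$ maps $W=\ker D^2$ isomorphically onto $P$. By \eqref{cliff}, $s$ commutes with $D^2$, so $s$ preserves $W$, and the isomorphism $W\cong P$ commutes with $s$.

For $w\in W$ we have $tw=D(sw)+s(Dw)$, where $D(sw)$ and $Dw$ lie in $Z$. Thus $W=Z+sZ$. For $z\in Z$ we have $D(sz)=tz$, so $sz\in Z$ only if $z=0$. Thus the sum is direct and $s$ is injective on $Z$. Transporting this to $P$ proves the proposition.
\end{proof}

Let $X$ be as in Theorem \ref{th2}, and write $H^q=H^q(X;\Fp)$. The Bockstein of $H^*$ is zero. Otherwise it would factor through a class in $H^*(X;\Z_{(p)})$ of order $p$ that is not divisible by $p$, and such a class generates a direct summand. So the sequences
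\[
  0\to H^q\to H^q(X;\Z/p^2)\to H^q\to0
\]
are exact, and $H^q(X;\Gamma)=0$ for $q>n$.

Form the spectral sequence of Section \ref{circle} with $L=\Gamma$. Proposition \ref{split}, applied to the modules $H^q(X;\Z/p^2)$, shows that the ring homomorphism $\Gamma\to\Fp$ identifies $\wE_2$ with a bigraded subalgebra $U$ of $P=\wH^*(G;H^*)$ such that
\begin{equation}\label{PU}
  P=U\oplus sU,\qquad s \text{ is injective on } U .
\end{equation}
In particular $\ker s=sP$ and $\wE_2\cong P/sP$. We check the hypotheses of Proposition \ref{parity} over $\Fp$.

\medskip
{\em The initial term.} By the Jordan normal form, $H^q$ is a sum of modules $V_l=\Fp[G]/(g-1)^l$ with $1\le l\le p$. Here $V_1$ is trivial, $V_{p-1}\cong I$, and $V_p$ is free. The Tate cohomology of $V_p$ is zero. For $l<p$ it is one dimensional in each degree, and $\wH^0(G;V_l)$ is spanned by an invariant vector $v$. The class $sv$ is represented by the cocycle $h\mapsto s(h)v$, so it vanishes precisely when $v\in(g-1)V_l$. Thus $s$ is nonzero in even degrees precisely when $l=1$. By dimension shifting along $0\to V_{p-l}\to V_p\to V_l\to0$, it is nonzero in odd degrees precisely when $l=p-1$.

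Since $\ker s=sP$, multiplication by $s$ cannot vanish identically on a nonzero summand $\wH^*(G;V_l)$ of $P$. So only $l=1,\,p-1,\,p$ occur, which is the asserted splitting. Moreover, each summand $V_1$ of $H^q$ contributes one dimension to $A_2$, of height $q$ and parity $q$. Each summand $V_{p-1}$ contributes one dimension of height $q$ and parity $q+1$. Consequently
\[
  \dim A_2=\dim T^*+\frac{\dim R^*}{p-1},
\]
and the vanishing conditions of Theorem \ref{th2} say exactly that $A_2$ has no nonzero even elements of heights $1,\dots,m$. The modules $H^0$ and $H^n$ are one dimensional, hence trivial. So the part of $A_2$ of height $0$ is $\Fp\cdot1$, and the part of height $n$ is a line of parity $n$. Let $\phi$ be a nonzero linear form supported on this line.

\medskip
{\em Duality.} The pairing $H^q\times H^{n-q}\to H^n$ is perfect and equivariant. By Tate duality \cite[VI.7]{Bro}, the cup products
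\[
  \wH^i(G;H^q)\times\wH^{-1-i}(G;H^{n-q})\longrightarrow\wH^{-1}(G;H^n)\cong\Fp
\]
are then perfect too. Let $u\in U$ be nonzero and bihomogeneous of height $q$. By \eqref{PU}, $su\ne0$, so $su\cdot(v+sw)\neq0$ for some bihomogeneous $v,w\in U$ of height $n-q$. As $s^2=0$, this forces $uv\ne0$. Hence $A_2$ is a duality algebra of dimension $n$.

\medskip
{\em The limit.} Apply Proposition \ref{split} to the singular cochain complex $K=C^*(X;\Z/p^2)$. Here $H^*(G;\oK)=H^*_G(X;\Fp)$, so the hypothesis on $t$ holds by \eqref{loc}. In degree $1$ we obtain
\[
  \wH^1_G(X;\Fp)\cong\wH^1_G(X;\Gamma)\oplus\wH^0_G(X;\Gamma).
\]
By \eqref{loc} and \eqref{lim}, this says that $\dim H^*(X^G;\Fp)=\dim A_\infty$. In particular, $A_\infty\ne0$ if there is a fixed point.

\medskip
Proposition \ref{parity} now gives the congruence of Theorem \ref{th2}. \qed

\section{Examples and concluding remarks}

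The smallest instructive example for Proposition \ref{split} is $K=\Z/p^2$ with $g$ acting as $1+p$. Its reduction is the trivial module, which has to be counted in Theorem \ref{th2}. However, $\wH^*(G;K)=0$, so coefficients in $\Z/p^2$ would miss it. On $K_\Gamma$ the generator acts as $1+p(1+\partial)$. The odd Tate groups vanish, and $\wH^0(G;K_\Gamma)\cong\Fp$ is spanned by $e^{-y}=(1,-1,1,\dots)$. This also shows why $\Gamma$ must contain infinite series.

The freeness statement used in \cite{AHP} is a by-product of the proof. Let $\Lambda(s)$ be the exterior algebra on $s$. The homomorphism $\Gamma\to\Fp$ gives a map of spectral sequences
\[
  \wE_r(\Gamma)\otimes\Lambda(s)\longrightarrow\wE_r(\Fp),
\]
where the coefficient rings are shown in brackets. It is an isomorphism for $r=2$ by \eqref{PU}, and hence for all $r\ge2$.

The additional hypotheses for odd $n$ were needed only to make the odd, symmetric block of $B$ vanish. Without them, $\dim A_2-\dim A_\infty$ is congruent modulo $4$ to twice the sum of the ranks of these blocks. The sum is odd for a free circle action on an odd dimensional sphere. It is also odd for Bredon's circle action on $S^3\times S^5\times S^9$, whose fixed point set has total Betti number $6$; see \cite[VII.10]{Br2} and \cite[Section 5]{AHP}.

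Finally, \cite{AHP} also contains congruences for finite $p$-groups when $n$ is even and $p$ is large. They are derived there by a separate Euler characteristic argument, independent of Theorem \ref{th2}, which we have not revisited.

\end{document}
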